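\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\SD}{\Sigma\Delta}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp Error Rates for Low-Rank Matrix Recovery from Sigma-Delta Quantized Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When random measurements of a low-rank matrix are digitized by a Sigma-Delta ($\SD$) scheme of order $r$, the known error bounds decay like $\lambda^{-r+1/2}$ in the oversampling factor $\lambda$. We prove that a convex decoder attains $\lambda^{-r-1/2}\log\lambda$ uniformly over matrices, and $\lambda^{-r-1/2}$ for each fixed matrix, with no loss of robustness to noise or to approximate low rank. The result holds for every stable scheme with a linear rule, a class that contains the greedy schemes and one-bit schemes of all orders. For Gaussian measurements of matrices bounded away from zero, the encoder is unchanged. With a small known dither, the result covers all sub-Gaussian measurements and matrices of arbitrarily small norm. Lower bounds show that no decoder can improve the new exponent, and that the logarithm cannot be removed from the uniform bound.
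\end{abstract}
\begin{IEEEkeywords}
Compressed sensing, quantization, low-rank, consistent reconstruction, one-bit, lower bounds
\end{IEEEkeywords}

\section{Introduction}

Let $A_1,\dots,A_m\in\R^{n_1\times n_2}$, and consider the measurement operator
\[
\M:\R^{n_1\times n_2}\to\R^m,\qquad \M(X)_i=\langle A_i,X\rangle=\operatorname{tr}(A_i^TX).
\]
If the $A_i$ have independent sub-Gaussian entries, nuclear norm minimization recovers every matrix of rank $k$ from a number $\ell$ of measurements proportional to $k\max\{n_1,n_2\}$ \cite{CP11}. Quantized measurements no longer determine $X$, and the question becomes how fast the error decreases with the oversampling factor $\lambda=m/\ell$.

Lybrand and Saab \cite{LS} studied this question for stable $\SD$ quantizers of order $r$ and step size $\beta$. Given the quantization of $\M(X)+e$ with $\|e\|_\infty\le\epsilon$, their decoder satisfies, with high probability and for all $X$,
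\begin{equation}\label{eq:old}
\|X^\sharp-X\|_F\le C\left(\beta\lambda^{-r+1/2}+\frac{\sigma_k(X)_*}{\sqrt k}+\sqrt\lambda\,\epsilon\right).
\end{equation}
Here $\|\cdot\|_F$ is the Frobenius norm and $\sigma_k(X)_*$ is the sum of all but the $k$ largest singular values of $X$. We improve the first term by a full power of $\lambda$, up to a logarithm, and show that the resulting rate is optimal.

\subsection{Background and prior work}

The exponent $r-1/2$ originates with G\"unt\"urk, Lammers, Powell, Saab and Y{\i}lmaz \cite{GLPSY}, who approached it for Gaussian frames and sparse vectors using Sobolev duals. Krahmer, Saab and Y{\i}lmaz \cite{KSY} treated sub-Gaussian measurements. Saab, Wang and Y{\i}lmaz \cite{SWY} introduced the robust convex decoder that \cite{LS} adapts to matrices. Feng, Krahmer and Saab \cite{FKS} and Huynh and Saab \cite{HS} extended the theory to structured random matrices. To our knowledge, $r-1/2$ is the best exponent previously proved for a scheme of order $r$ with sub-Gaussian measurements, whether of frames, sparse vectors or matrices. These analyses use the quantizer only through a bound on its state variable.

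A decoder is called consistent if its estimate reproduces the observed bits. Thao and Vetterli \cite{TV} proposed consistent decoding for $\SD$ modulation of band-limited signals, observed that the constraints are convex, and gave evidence that it outperforms linear decoding. Our decoder applies their principle. For memoryless scalar quantization of random frames, consistency is known to give errors of order $1/m$ up to logarithms, by work of Powell and Whitehouse \cite{PW} and Jacques \cite{J}. In that setting the measurements give independent constraints. In a $\SD$ scheme each bit depends on the entire past, including any adversarial noise.

Faster than polynomial decay is available if one changes the encoder. One can let $r$ grow with $\lambda$ \cite{KSY,LS}, use distributed noise shaping \cite{CG,HS}, or choose thresholds adaptively from intermediate reconstructions \cite{BFNPW,FL}. We do not improve on those results. Our subject is the accuracy obtainable from a given $\SD$ quantizer, as in \eqref{eq:old}.

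\subsection{Contributions}

Theorem \ref{thm:main} concerns stable schemes whose rule is linear in the input and the state. For matrices of norm $O(\beta)$ it gives
\begin{equation}\label{eq:new}
\|X^\sharp-X\|_F\le C\left(\beta\lambda^{-r-1/2}\log(3\lambda)+\frac{\sigma_k(X)_*}{\sqrt k}+\sqrt\lambda\,\epsilon\right)
\end{equation}
in each of the following situations.
\begin{itemize}
\item The entries of the $A_i$ have finite Fisher information, as Gaussian entries do, and $\|X\|_F$ is comparable to $\beta$. The bits are then exactly those used in \cite{LS}.
\item The entries are arbitrary sub-Gaussian variables, and a small smooth dither known to the decoder is added to the input.
\end{itemize}
The theorem also covers all other $X$, with explicit dependence on $\|X\|_F$, and up to constants its bound is never worse than \eqref{eq:old}. The noise need only satisfy $\|e\|_1\le\epsilon m$. For a fixed matrix and fixed noise the logarithm disappears.

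Theorem \ref{thm:lower} gives matching lower bounds, for the exponent at all oversampling factors and for the logarithm at large ones. Remark \ref{rem:dead} shows that an additional hypothesis is necessary: without dither, the exponent $r-1/2$ cannot be improved near $X=0$, nor for $\pm1$ measurements. We make no claim for the nonlinear rules of \cite{DD} or the long filters of \cite{G}. One-bit schemes of every order to which our result applies are given in Lemma \ref{lem:onebit}.

The proof has two parts. First, a stable scheme with random input must come close to a threshold, from both sides, in most time windows. Second, in such windows consistency forces the partial sums of $\M(X^\sharp-X)$ almost to vanish. A random walk can do this only if its steps are very small.

\section{Preliminaries}

\subsection{Notation}

We fix $1\le k\le\min\{n_1,n_2\}$ and put $d=k\max\{n_1,n_2\}$. The singular values of $W$ are $s_1(W)\ge s_2(W)\ge\cdots$, their sum is $\|W\|_*$, and
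\[
\|W\|_{(k)}=\|W\|_F+\|W\|_*/\sqrt k .
\]
For a sequence $g$ and an interval $I$ of integers, define the seminorm
\[
[g]_I=\max\Big\{\Big|\sum_{i\in I'}g_i\Big| : I'\subset I\text{ an interval}\Big\}\le\sum_{i\in I}|g_i|.
\]
We write $(\Delta u)_i=u_i-u_{i-1}$. Vectors in $\R^m$ are extended by zero to indices $i\le0$, and $D$ is the resulting $m\times m$ matrix of $\Delta$.

The entries of the $A_i$ are i.i.d., with mean zero, unit variance and tails $\P(|a|>t)\le\exp(1-t^2/K)$. The dither $\xi\in\R^m$ has i.i.d.\ entries, is independent of $\M$, and is known to the decoder. The choice $\xi=0$ is allowed. Constants $c,C$ may change between occurrences. They depend only on $K$ and on the order and coefficients of the rule defined next.

\subsection{Preliminaries on $\SD$ quantization}

Let $Q$ round to the nearest point of the alphabet $\{\pm(j-1/2)\beta:1\le j\le L\}$, with ties rounded up. We allow $1\le L\le\infty$. The set of thresholds is $\Theta=\{j\beta:j\in\Z,\ |j|<L\}$. For a letter $a$, let $\mathcal C(a)$ be the closure of the interval $Q^{-1}(a)$.

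\begin{defn}[Linear rule]
Let $r\ge1$ and let $a_0,\dots,a_r$ be real, with $a_1+\dots+a_r\ne0$. The associated $\SD$ scheme maps $y$ to $q$ by
\begin{equation}\label{eq:sd}
\rho_i=a_0y_i+\sum_{j=1}^ra_ju_{i-j},\qquad q_i=Q(\rho_i),\qquad(\Delta^ru)_i=y_i-q_i,
\end{equation}
where $u_i=0$ for $i\le0$. It is stable on the input $y$, with constant $\gamma$, if $\|u\|_\infty\le\gamma$.
\end{defn}

Set
\[
p(z)=a_0(1-z)^r+\sum_{j=1}^ra_jz^j=\sum_{j=0}^rp_jz^j,\qquad (Pw)_i=\sum_{j=0}^rp_jw_{i-j},\qquad b=\sum_{j=0}^r|p_j|.
\]
Then $p(1)\ne0$, and \eqref{eq:sd} gives
\begin{equation}\label{eq:rho}
\rho=a_0q+Pu.
\end{equation}
The standard \emph{greedy} scheme is the case $a_0=1$, $p=1$. By induction it is stable with $\gamma=\beta/2$ whenever $\|y\|_\infty+(2^r-1)\beta/2\le L\beta$. One-bit examples follow from the classical $\ell_1$ stability argument, as used in \cite{G}.

\begin{lem}\label{lem:onebit}
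Let $L=1$, $a_0=1$ and $p(z)=(1-\alpha z)^{r-1}$ with $\alpha=1-2^{-r-1}$. This scheme is stable with $\gamma=2^{r^2-2}\beta$ whenever $\|y\|_\infty\le\beta/4$.
\end{lem}
\begin{proof}
Identify power series with causal filters, normed by the $\ell_1$ norm of their coefficients. Let $F=(1-z)/(1-\alpha z)$ and $\Phi=(1-z)^r/p=(1-z)F^{r-1}$. Then $\|F\|_1=2$ and $(1-z)(F-1)=-(1-\alpha)zF$. Telescoping gives
\[
1-\Phi=z+(1-\alpha)z\sum_{j=1}^{r-1}F^j,\qquad\text{so}\qquad\|1-\Phi\|_1\le3/2 .
\]
The sequence $v=Pu=\rho-q$ satisfies $\rho=y+(1-\Phi)v$. If $|v_j|\le\beta/2$ for $j<i$, then $|\rho_i|\le\beta$, and hence $|v_i|\le\beta/2$. Finally, $\|u\|_\infty\le\|1/p\|_1\beta/2=(1-\alpha)^{1-r}\beta/2$.
\end{proof}

We will restart the recursion at intermediate times. For $I=\{i_0+1,\dots,i_0+T\}$, let $I^+=\{i_0-r+1,\dots,i_0+T\}$. A \emph{run} on $I$ is a solution $(u,\rho,q)$ of \eqref{eq:sd} for $i\in I$, from an arbitrary initial state $(u_i)_{i\in I^+\setminus I}$. It is determined by its input and initial state. We also consider runs of a translate $Q(\cdot-t)$, whose thresholds are $\Theta+t$. The \emph{margin} at time $i$ is the distance from $\rho_i$ to the set of thresholds.

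\begin{lem}\label{lem:perturb}
Let $(u,\rho,q)$ be a run on $I$ with input $y$. Let $w$ be a sequence on $I^+$ such that $|(Pw)_i|$ is less than the margin at every $i\in I$. Then $(u+w,\rho+Pw,q)$ is a run with input $y+\Delta^rw$.
\end{lem}
\begin{proof}
The first and third equations in \eqref{eq:sd} hold by linearity. The second holds because no threshold is crossed.
\end{proof}

Call a sequence $z$ \emph{$s$-pinned} on $I$ if $\min_Iz\le s$ and $\max_Iz\ge-s$. The next lemma is a discrete form of Rolle's theorem.

\begin{lem}\label{lem:rolle}
Let $w\in\R^m$, $g=D^rw$ and $S_j=\sum_{i\le j}g_i$. Let $H\subset\{1,\dots,m\}$ be a union of $\kappa_0:=3^{r-1}+r$ consecutive intervals of length $T$, on each of which $Pw$ is $s$-pinned, where $s\ge0$. Then
\[
|p(1)|\,|S_j|\le(2/T)^{r-1}s+b[g]_H\qquad\text{for }\min H-1\le j\le\max H.
\]
\end{lem}
\begin{proof}
Suppose $z$ is $s'$-pinned on each of three consecutive intervals of length at least $T$. Choose $i$ in the first with $z_i\ge-s'$ and $i'$ in the third with $z_{i'}\le s'$. The average of $\Delta z$ over $(i,i']$ is at most $2s'/T$. The same argument applies to $-z$, so $\Delta z$ is $(2s'/T)$-pinned on the union.

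By iteration, $D^{r-1}Pw=PS$ is $(2/T)^{r-1}s$-pinned on the union of the last $3^{r-1}$ intervals. For $i$ in that union, the indices $i-r,\dots,i$ lie in $H$, so $|(PS)_i-p(1)S_j|\le b[g]_H$. Apply this where $PS$ is smallest and where it is largest.
\end{proof}

\subsection{Preliminaries on low-rank recovery}

By \cite[Lemma 3.1]{CP11}, for $0<\delta\le1$ the set of matrices of rank at most $j$ and unit Frobenius norm contains a $\delta$-net with at most $(9/\delta)^{(n_1+n_2+1)j}$ points. Discretizing the norm as well, the matrices of rank at most $2k$ and norm at most $R\ge\delta$ have a $\delta$-net of such matrices with at most $(CR/\delta)^{7d}$ points. We also use three standard facts; see \cite{FR,OMFH}.

\begin{lem}\label{lem:lowrank}
Let $\eta=\sigma_k(X)_*/\sqrt k$.
\begin{enumerate}
\item[(a)] Every $W$ is a sum of matrices $W_j$ of rank at most $k$ with $\sum_j\|W_j\|_F\le\|W\|_{(k)}$.
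\item[(b)] A best approximation $X'$ to $X$ of rank at most $2k$ satisfies $\|X-X'\|_{(k)}\le2\eta$.
\item[(c)] If $\|X+W\|_*\le\|X\|_*$, then $\|W\|_*\le2\sqrt k(\|W\|_F+\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), split the singular values into consecutive groups of $k$, so that $\|W_{j+1}\|_F\le\|W_j\|_*/\sqrt k$. For (b), the bound $s_{2k+1}(X)\le\sigma_k(X)_*/k$ gives $\|X-X'\|_F\le\eta$. For (c), Mirsky's inequality $\|X+W\|_*\ge\sum_i|s_i(X)-s_i(W)|$ gives $\sum_{i>k}s_i(W)\le\sum_{i\le k}s_i(W)+2\sigma_k(X)_*$.
\end{proof}

\subsection{Preliminaries on probabilistic tools}

The following lemma takes the place of the restricted isometry property. Summing over blocks is related to the condensation operators of \cite{CG,HS}, and part (b) uses the small-ball method of Koltchinskii and Mendelson \cite{KM}. The standard inequalities invoked can be found in \cite{FR,V}.

\begin{lem}\label{lem:walk}
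There are $C_0\ge1$ and $c_0,\theta\in(0,1)$, depending only on $K$, with the following property. Let $I_1,\dots,I_N\subset\{1,\dots,m\}$ be disjoint intervals of length $T$, with $N\ge C_0d$. With probability at least $1-2\exp(-c_0N)$:
\begin{enumerate}
\item[(a)] every $W$ satisfies $\sum_j[\M(W)]_{I_j}\le C_0N\sqrt T\,\|W\|_{(k)}$;
\item[(b)] every $W$ with $\|W\|_*\le4\sqrt k\|W\|_F$ satisfies $|\sum_{i\in I_j}\M(W)_i|\ge\frac14\sqrt T\|W\|_F$ for at least $5\theta N$ indices $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix $W$ with $\|W\|_F=1$. Since $\E\exp(t\langle A_i,W\rangle)\le\exp(Ct^2)$, Doob's maximal inequality gives $\P([\M(W)]_{I_j}>t\sqrt T)\le2\exp(-ct^2)$. By independence, the seminorm $F(W)=T^{-1/2}\sum_j[\M(W)]_{I_j}$ satisfies $\E\exp F(W)\le\exp(C'N)$. Thus $F(W)\le(C'+2)N$ except with probability $\exp(-2N)$.

Take a union bound over a $1/4$-net of the unit-norm matrices of rank at most $k$, which has at most $36^{3d}\le\exp(N)$ points. The difference between such a matrix and a nearest net point is a sum of two matrices of rank at most $k$ and norm at most $1/4$. The supremum $F_*$ of $F$ over the whole set therefore satisfies $F_*\le(C'+2)N+F_*/2$. Now apply Lemma \ref{lem:lowrank}(a).

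(b) The matrices $G_j=T^{-1/2}\sum_{i\in I_j}A_i$ are independent, with independent, centered, unit-variance entries whose sub-Gaussian parameter depends only on $K$. The Paley--Zygmund inequality gives $\theta>0$ with $\P(|\langle G_j,W\rangle|\ge1/2)\ge7\theta$ whenever $\|W\|_F=1$. Let $\chi:\R\to[0,1]$ be $4$-Lipschitz, equal to $0$ on $[-1/4,1/4]$ and to $1$ outside $(-1/2,1/2)$. Put
\[
Y=\sup_{\|W\|_F=1,\ \|W\|_*\le4\sqrt k}\ \sum_{j=1}^N\big(\E\chi(\langle G_j,W\rangle)-\chi(\langle G_j,W\rangle)\big).
\]
With independent random signs $\varepsilon_j$, symmetrization, contraction and the operator norm bound for sub-Gaussian matrices give
\[
\E Y\le32\sqrt k\;\E\Big\|\sum_j\varepsilon_jG_j\Big\|_{2\to2}\le C\sqrt{dN}\le\theta N
\]
for $C_0$ large. By the bounded differences inequality, $Y\le2\theta N$ except with probability $\exp(-2\theta^2N)$. On that event $\sum_j\chi(\langle G_j,W\rangle)\ge5\theta N$ for all $W$ in the supremum.
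\end{proof}

The Fisher information of a real random variable is $\int_{f>0}(f')^2/f$ if it has a locally absolutely continuous density $f$, and is infinite otherwise. Let $\J_A$ and $\J_\xi$ denote its values for an entry of $A_i$ and of $\xi$. Define
\begin{equation}\label{eq:tau}
\varsigma(X)=\max\left\{\frac{\|X\|_F}{\sqrt{\J_A}},\frac1{\sqrt{\J_\xi}}\right\},\qquad
\tau(X)=1+\left(\frac{\gamma}{\varsigma(X)}\right)^{2/(2r-1)}\in[1,\infty].
\end{equation}
One can think of $\tau(X)$ as the time the smooth part of the input needs to move the state by $\gamma$. The Cram\'er--Rao inequality gives $\J_A\ge1$, so $\varsigma$ is $1$-Lipschitz. Gaussian entries have $\J_A=1$. The dither density
\begin{equation}\label{eq:dither}
f_a(t)=a^{-1}\cos^2\big(\pi t/(2a)\big),\qquad|t|\le a,
\end{equation}
has $\J_\xi=\pi^2/a^2$.

\begin{lem}\label{lem:fisher}
Let $\zeta\in\R^n$ have i.i.d.\ entries of Fisher information $\J<\infty$, and let $\sqrt{\J}\|v\|_2\le1/14$. Let $B$ be a Borel set such that $\{t\in[0,7]:x+tv\in B\}$ has measure at least $\mu$ for every $x\in\R^n$. Then $\P(\zeta\in B)\ge\mu/14$.
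\end{lem}
\begin{proof}
Let $f$ be the density of $\zeta$. The scores of the entries are independent and centered, so $\|\partial_vf\|_{L^1}\le\sqrt{\J}\|v\|_2$ by the Cauchy--Schwarz inequality. For almost every $x$,
\[
\int_0^7(\mathbf 1_Bf)(x+tv)\,dt\ge\mu\min_{0\le t\le7}f(x+tv)\ge\mu\Big(f(x)-\int_0^7|\partial_vf(x+tv)|\,dt\Big).
\]
Integrating over $x$ gives $7\,\P(\zeta\in B)\ge\mu/2$.
\end{proof}

The next two lemmas show that a bounded run is unlikely to stay away from the thresholds. In both, $0<\mu\le1$, the interval $I$ has length $T$, the integer $\tau$ satisfies $1\le\tau\le T$, and $X$ is a fixed matrix with
\begin{equation}\label{eq:smooth}
\varsigma(X)\ge14\,r!\,\tau^{-r+1/2}.
\end{equation}

\begin{lem}\label{lem:margin}
Fix a translate of $Q$, an initial state and a vector $e$. The probability that the run with input $\M(X)+\xi+e$ has $|u_i|\le2$ and margin at least $b\mu$ at every $i\in I$ is at most $\exp(-\mu T/(28\tau))$.
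\end{lem}
\begin{proof}
First let $I=\{1,\dots,\tau\}$, and let $\mathcal F\subset\R^\tau$ be the Borel set of inputs whose run has the stated properties. Put
\[
\phi_i=\binom{i+r-1}{r}\Big/\binom{\tau+r-1}{r},\qquad1-r\le i\le\tau.
\]
Then $\phi_i=0$ for $i\le0$, $0\le\phi_i\le1$, and $\phi_\tau=1$. The vector $h=\Delta^r\phi$ is constant on $I$, and $\|h\|_2\le r!\,\tau^{-r+1/2}$.

We claim that for every $y$, the set $\{t\in[0,7]:y+th\notin\mathcal F\}$ has measure at least $\mu$. Otherwise each $t\in[0,7]$ is at distance less than $\mu$ from some $t_0$ with $y+t_0h\in\mathcal F$. Let $U(t)$ be the value of $u_\tau$ for the input $y+th$. Lemma \ref{lem:perturb}, with $w=(t'-t_0)\phi$, gives
\[
U(t')=U(t_0)+t'-t_0\qquad\text{whenever }|t'-t_0|<\mu.
\]
Hence $|U|\le3$ on $[0,7]$, and $U(t)-t$ is locally constant there. This forces $U(7)-U(0)=7$, a contradiction.

We now apply Lemma \ref{lem:fisher}. If the maximum in \eqref{eq:tau} is attained by the dither, condition on $\M$ and take $\zeta=(\xi_i)_{i\in I}$ and $v=h$. Otherwise condition on $\xi$ and take $\zeta=(A_i)_{i\in I}$ and $v=(h_iX/\|X\|_F^2)_{i\in I}$. In either case, moving $\zeta$ by $tv$ moves the input by $th$, and $\sqrt{\J}\|v\|_2=\|h\|_2/\varsigma(X)\le1/14$. So the input lies in $\mathcal F$ with probability at most $1-\mu/14$.

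This holds for every initial state. For general $T$, apply it to $\lfloor T/\tau\rfloor\ge T/(2\tau)$ consecutive intervals of length $\tau$, conditioning each time on the past.
\end{proof}

Say that a run of $Q$ \emph{fails on $I$ at level $\mu$} if $|u_i|\le1$ on $I^+$ and the set $\{\rho_i:i\in I\}$ misses at least one of
\[
\Theta+[0,4b\mu),\qquad\Theta+[-4b\mu,0).
\]

\begin{lem}\label{lem:fail}
(a) For a fixed initial state and a fixed $e$, the run with input $\M(X)+\xi+e$ fails with probability at most $2\exp(-\mu T/(28\tau))$.

(b) There is an event, determined by $(A_i,\xi_i)_{i\in I}$ and of probability at most
\[
(CT^{r-1}/\mu)^r\exp\big(-\mu T/(28\tau)\big),
\]
outside which no run fails, from any initial state, if its input $y$ satisfies
\begin{equation}\label{eq:close}
[y-\M(X)-\xi]_I\le\tfrac12\mu T^{1-r}.
\end{equation}
\end{lem}
\begin{proof}
A run that misses $\Theta+[0,4b\mu)$ is also a run of $Q(\cdot-2b\mu)$, and as such it has margin at least $2b\mu$. A run that misses $\Theta+[-4b\mu,0)$ has the same property for $Q(\cdot+2b\mu)$. Part (a) now follows from Lemma \ref{lem:margin}.

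For (b), take a grid in $[-1,1]^r$ of mesh $c\mu T^{1-r}$. Define the event as the union of the events in Lemma \ref{lem:margin}, with $e=0$, over both translates and all initial states in the grid. Its probability is as stated.

Suppose a run satisfying \eqref{eq:close} fails. Let $w$ solve $\Delta^rw=\M(X)+\xi-y$ on $I$, with initial values that move the initial state of the run to a nearest grid point. Then $w$ is the sum of the solution with zero initial values and a polynomial of degree less than $r$. The first is bounded by $T^{r-1}[y-\M(X)-\xi]_I\le\mu/2$, by repeated summation. The second is bounded by $\mu/2$ for small $c$, by Lagrange interpolation. Lemma \ref{lem:perturb} now gives a run of one of the translates, starting from a grid point, with input $\M(X)+\xi$, state bounded by $2$ and margin at least $b\mu$. So the event occurs.
\end{proof}

\section{Recovery error guarantees}

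Let $q$ be the output of \eqref{eq:sd} for the input $y=\M(X)+\xi+e$. We let $(X^\sharp,\nu^\sharp,v^\sharp)$ be any solution of
\begin{equation}\label{eq:decoder}
\begin{aligned}
\min_{Z,\nu,v}\ \|Z\|_*\quad\text{subject to}\quad
&\M(Z)+\xi+\nu-q=D^rv,\quad\|v\|_\infty\le\gamma,\quad\|\nu\|_1\le\epsilon m,\\
&a_0q_i+(Pv)_i\in\mathcal C(q_i)\quad\text{for }1\le i\le m.
\end{aligned}
\end{equation}
This is a convex program. Its first line parallels the decoders of \cite{SWY,LS}. Its second line, which consists of at most $2m$ linear inequalities, expresses consistency by way of \eqref{eq:rho}.

\begin{thm}[Error guarantees for consistent decoding]\label{thm:main}
Fix a linear rule of order $r$ and a number $\gamma>0$. There are constants $c_1,c_2,c_3,C>0$, depending only on $K$, $r$ and $a_0,\dots,a_r$, such that the following holds for $m\ge\ell\ge c_1k\max\{n_1,n_2\}$ and $\lambda=m/\ell$.

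(i) With probability at least $1-c_2\exp(-c_3\ell)$ over $\M$ and $\xi$, simultaneously for all $X\in\R^{n_1\times n_2}$, $\epsilon\ge0$ and $e\in\R^m$ such that $\|e\|_1\le\epsilon m$ and the scheme is stable on $\M(X)+\xi+e$ with constant $\gamma$,
\begin{equation}\label{eq:main}
\|X^\sharp-X\|_F\le C\left(\gamma\,\lambda^{-r-1/2}\min\{\lambda,\ \tau(X)\Lambda(X)\}+\frac{\sigma_k(X)_*}{\sqrt k}+\sqrt\lambda\,\epsilon\right).
\end{equation}
Here $\tau(X)$ is given by \eqref{eq:tau} and $\Lambda(X)=\log(3\lambda+\|X\|_F/\gamma)$.

(ii) If $X$ and $e$ are fixed in advance, the same statement holds for this pair with $\Lambda(X)$ replaced by $1$.
\end{thm}

\begin{proof}
Dividing $X,\xi,e,\epsilon,\beta$ by $\gamma$, we may assume $\gamma=1$. Fix an integer $\kappa\ge2\kappa_0$ with
\begin{equation}\label{eq:kappa}
|p(1)|\sqrt\kappa\ge80\,bC_0\sqrt{\kappa_0}/\theta,
\end{equation}
and set $c_1=2\kappa C_0$. A constant $C_1\ge5$ will be taken large in terms of $\kappa$, $K$ and the rule.

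For each power of two $T$ with $1\le T\le\lambda$, form $N=\lfloor m/(\kappa T)\rfloor$ consecutive \emph{blocks}, each made of $\kappa$ \emph{windows} of length $T$. Then $N\ge m/(2\kappa T)\ge C_0d$. The first $\kappa_0$ windows of a block form its \emph{head} $H$, and the last $\kappa_0$ form its \emph{tail} $H'$.

\emph{Step 1: the good event.} For every such $T$, we require the conclusions of Lemma \ref{lem:walk} for the blocks, for the heads and for the tails.

For each integer $\Lambda\ge\log(3\lambda)$, let $\mathcal N_\Lambda$ be a $\lambda^{-r-1/2}$-net of the matrices of rank at most $2k$ and Frobenius norm at most $\exp\Lambda$, with $|\mathcal N_\Lambda|\le\exp(Cd\Lambda)$. Consider an integer $\tau\ge1$ with $\mu:=C_1\tau\Lambda/T\le1$, and a point $\bar X\in\mathcal N_\Lambda$ satisfying \eqref{eq:smooth}. Call a block \emph{exceptional} for $(\Lambda,\tau,\bar X)$ if the event of Lemma \ref{lem:fail}(b) occurs for $\bar X$ in one of its windows. Distinct blocks are independent. Since $1/\mu\le T\le\exp\Lambda$, each is exceptional with probability at most
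\[
\kappa\,C^r\exp(r^2\Lambda-C_1\Lambda/28)\le\exp(-C_1\Lambda/30).
\]
So more than $\theta N$ blocks are exceptional with probability at most $2^N\exp(-\theta C_1\Lambda N/30)$. Sum this over $\bar X$, over $\tau\le\exp\Lambda$ and over $\Lambda$. As $N\ge d$, the sum is at most $\exp(-N)$ for large $C_1$.

We therefore also require that at most $\theta N$ blocks be exceptional, for every choice of $T,\Lambda,\tau,\bar X$. Since $N\ge(\lambda/T)\ell/(2\kappa)$, summing over the powers of two $T$ shows that all our requirements hold with probability at least $1-c_2\exp(-c_3\ell)$. We work on this event.

\emph{Step 2: reduction to one scale.} Let $X,e,\epsilon$ be as in (i), and put $W=X^\sharp-X$ and $\eta=\sigma_k(X)_*/\sqrt k$. The triple $(X,e,u)$ is feasible, so $\|X+W\|_*\le\|X\|_*$. We may assume $\|W\|_F>\eta$. Lemma \ref{lem:lowrank}(c) then gives
\[
\|W\|_*\le4\sqrt k\|W\|_F,\qquad\|W\|_{(k)}\le5\|W\|_F.
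\]
Set $\Lambda=\lceil\Lambda(X)\rceil$ and $\tau=\lceil(28\,r!/\varsigma(X))^{2/(2r-1)}\rceil\le C\tau(X)$, with $\tau=\infty$ if $\varsigma(X)=0$. For real $T>0$ define
\[
\mu_T=\min\{1,C_1\tau\Lambda/T\},\qquad\delta_T=\mu_TT^{-r+1/2}.
\]
The function $\delta_T$ is decreasing, and $\delta_T\le2^{r+1/2}\delta_{2T}$. Call $T$ \emph{admissible} if $\eta+\sqrt T\epsilon\le\delta_T/C_1$. We will show that
\begin{equation}\label{eq:scale}
\|W\|_F\le C(\delta_T+\sqrt T\epsilon)
\end{equation}
for each power of two $T\in[1,\lambda]$ that is admissible or has $\mu_T=1$.

This implies \eqref{eq:main}. Indeed, take the largest admissible power of two $T\in[1,\lambda]$, or $T=1$ if there is none, noting that $\mu_1=1$. If $2T>\lambda$, then $\delta_T\le C\delta_\lambda$. Otherwise $2T$ is not admissible, and $\delta_T\le C\delta_{2T}\le C(\eta+\sqrt\lambda\,\epsilon)$.

\emph{Step 3: choice of a block.} By Lemma \ref{lem:walk}(b), at least $5\theta N$ blocks $B$ satisfy
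\begin{equation}\label{eq:b1}
\Big|\sum_{i\in B}\M(W)_i\Big|\ge\tfrac14\sqrt{\kappa T}\,\|W\|_F.
\end{equation}
By Markov's inequality, Lemma \ref{lem:walk}(a) and the noise constraints, each of the following is violated by at most $\theta N$ blocks:
\begin{align}
[\M(W)]_H+[\M(W)]_{H'}&\le10\,C_0\theta^{-1}\sqrt{\kappa_0T}\,\|W\|_F,\label{eq:b2}\\
\sum_{i\in B}\big(|e_i|+|\nu_i^\sharp|\big)&\le4\kappa\theta^{-1}T\epsilon.\label{eq:b3}
\end{align}
Put $w=v^\sharp-u$ and $s=4b\mu_T$. We claim that among the at least $3\theta N$ blocks satisfying \eqref{eq:b1}--\eqref{eq:b3}, there is one in which $Pw$ is $s$-pinned on every window. If $\mu_T=1$, this follows from $\|Pw\|_\infty\le2b$.

Suppose then that $\mu_T<1$ and $T$ is admissible. Choose $\bar X\in\mathcal N_\Lambda$ nearest to a best rank $2k$ approximation of $X$. Lemma \ref{lem:lowrank}(b) and the bound $\delta_T\ge C_1\lambda^{-r-1/2}$ give
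\[
\|X-\bar X\|_{(k)}\le2\eta+3\lambda^{-r-1/2}\le5\delta_T/C_1\le\tau^{-r+1/2}.
\]
Since $\varsigma$ is $1$-Lipschitz, $\bar X$ satisfies \eqref{eq:smooth}. Discard the at most $\theta N$ blocks that are exceptional for $(\Lambda,\tau,\bar X)$. By Lemma \ref{lem:walk}(a), at most $\theta N$ further blocks violate
\[
[\M(X-\bar X)]_B\le5C_0\theta^{-1}\sqrt{\kappa T}\,\delta_T/C_1.
\]
At least one block remains. On it, \eqref{eq:b3} and admissibility give, for large $C_1$,
\[
[y-\M(\bar X)-\xi]_B\le\frac{5C_0\sqrt\kappa+4\kappa}{\theta C_1}\sqrt T\,\delta_T\le\tfrac12\mu_TT^{1-r}.
\]
By Lemma \ref{lem:fail}(b), the actual run fails at level $\mu_T$ on none of the windows of this block.

As $\|u\|_\infty\le1$, each window thus contains indices $i,j$ with $\rho_i\in[\vartheta,\vartheta+s)$ and $\rho_j\in[\vartheta'-s,\vartheta')$ for some $\vartheta,\vartheta'\in\Theta$. Then $\mathcal C(q_i)\subset[\vartheta,\infty)$ and $\mathcal C(q_j)\subset(-\infty,\vartheta']$. By \eqref{eq:rho}, the second line of \eqref{eq:decoder} says that each entry of $\rho+Pw$ lies in the corresponding interval $\mathcal C(\cdot)$. Hence $(Pw)_i\ge-s$ and $(Pw)_j\le s$, which proves the claim.

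\emph{Step 4: comparison.} Let $g=D^rw=\M(W)+\nu^\sharp-e$. Applying Lemma \ref{lem:rolle} to the head and the tail of the chosen block gives
\[
|p(1)|\Big|\sum_{i\in B}g_i\Big|\le2(2/T)^{r-1}s+b\big([g]_H+[g]_{H'}\big).
\]
Substituting \eqref{eq:b1}--\eqref{eq:b3}, we obtain
\[
\tfrac14|p(1)|\sqrt{\kappa T}\,\|W\|_F\le10\,bC_0\theta^{-1}\sqrt{\kappa_0T}\,\|W\|_F+C\mu_TT^{1-r}+CT\epsilon.
\]
By \eqref{eq:kappa}, the first term on the right is at most half of the left side. Dividing by $\sqrt T$ proves \eqref{eq:scale}, and with it (i).

\emph{Step 5: fixed $X$ and $e$.} Let $T$ be the largest power of two not exceeding $\lambda$, and redefine $\mu_T=\min\{1,C_1\tau/T\}$. Suppose $\mu_T<1$. By Lemma \ref{lem:fail}(a), conditionally on all earlier blocks, the actual run fails in some window of a given block with probability at most $\alpha=2\kappa\exp(-C_1/28)$. This happens in more than $\theta N$ blocks with probability at most $2^N\alpha^{\theta N}\le\exp(-N)$, for large $C_1$. Outside that event, some block satisfying \eqref{eq:b1}--\eqref{eq:b3} contains no failure, and the last paragraph of Step 3 applies to it. If $\mu_T=1$, the claim of Step 3 holds as before. Step 4 now gives (ii).
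\end{proof}

We record two cases in which $\tau(X)$ is bounded by a constant depending only on $r$.

\begin{cor}[Gaussian measurements without dither]\label{cor:gauss}
Let $\M$ be Gaussian and $\xi=0$, and use the greedy scheme with $\gamma=\beta/2$. On the event of Theorem \ref{thm:main}(i),
\begin{equation}\label{eq:cor}
\|X^\sharp-X\|_F\le C\left(\beta\lambda^{-r-1/2}\log\Big(3\lambda+\frac{\|X\|_F}{\beta}\Big)+\frac{\sigma_k(X)_*}{\sqrt k}+\sqrt\lambda\,\epsilon\right)
\end{equation}
for all $X,e$ with $\|X\|_F\ge\beta$, $\|e\|_1\le\epsilon m$ and $\|\M(X)+e\|_\infty\le(L-2^{r-1})\beta$.
\end{cor}

\begin{cor}[One-bit sub-Gaussian measurements]\label{cor:onebit}
Let $\M$ be sub-Gaussian. Use the scheme of Lemma \ref{lem:onebit} and the dither \eqref{eq:dither} with $a=\beta/8$. On the event of Theorem \ref{thm:main}(i), the bound \eqref{eq:cor} holds for all $X,e$ with $\|e\|_1\le\epsilon m$ and $\|\M(X)+e\|_\infty\le\beta/8$.
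\end{cor}

\begin{proof}[Proof of Corollaries \ref{cor:gauss} and \ref{cor:onebit}]
The bounds on the input guarantee stability. Moreover $\varsigma(X)\ge\beta$ in the first case and $\varsigma(X)\ge\beta/(8\pi)$ in the second, so $\tau(X)\le C$.
\end{proof}

\begin{remark}
The decoder does not involve $\ell$, which may therefore be chosen to balance quantization error against noise. For $\beta=1$, small $\epsilon$, bounded matrices of rank $k$ and sufficiently large $m$, the bound \eqref{eq:cor} gives an error of order $\epsilon^{1-1/(2r+2)}$ up to a logarithm. The same optimization in \eqref{eq:old} gives $\epsilon^{1-1/(2r)}$.
\end{remark}

\section{Lower bounds}

If two matrices produce the same bits, every decoder errs on one of them by at least half their distance. We now construct such pairs. Throughout this section $e=0$ and $\lambda=m/d$. This differs by a constant factor from the largest $\lambda$ allowed in Theorem \ref{thm:main}.

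\begin{thm}[Optimality]\label{thm:lower}
Let $\M$ be Gaussian and $m\ge d\ge16$.

(a) Take any linear rule with $a_0=1$, any dither, and a fixed $X$ of rank at most $k$ with $\omega:=\min\{\beta,\varsigma(X)\}>0$. With probability at least $0.9$, some $X'$ of rank at most $k$ produces the same bits as $X$ and satisfies
\[
\|X'-X\|_F=c\,\omega\lambda^{-r-1/2}.
\]

(b) Take the greedy scheme with $L=\infty$ and the dither \eqref{eq:dither} with $a=\beta$, and let $\lambda\ge d^2$. With probability at least $0.9$, there are $X,X'$ of rank at most $k$ and Frobenius norm at most $2\beta$ that produce the same bits and satisfy
\[
\|X'-X\|_F=c\,\beta\lambda^{-r-1/2}\log\lambda.
\]
\end{thm}

Both parts use directions along which $D^{-r}\M$ is small. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm of an operator.

\begin{lem}\label{lem:flat}
Let $E'$ be a fixed space of matrices of dimension $d'\le m$. There is a subspace $E''\subset E'$, determined by $\M|_{E'}$, with $\dim E''\ge d'/2$ and
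\[
\E\,\|D^{-r}\M|_{E''}\|_{HS}^2\le Cmd'(m/d')^{2r-1}.
\]
\end{lem}
\begin{proof}
Let $T=\lceil2rm/d'\rceil$, and cut $\{1,\dots,m\}$ into $\lceil m/T\rceil$ intervals of length at most $T$. Let $B$ be the corresponding block diagonal part of $D^{-r}$. The entries of $D^{-r}$ are $\binom{i-j+r-1}{r-1}\le(i-j+1)^{r-1}$ for $i\ge j$, so $\|B\|_{HS}^2\le mT^{2r-1}$.

Each column of $D^{-r}-B$ vanishes on the first interval and is a polynomial of degree less than $r$ on each of the others. The rank of $D^{-r}-B$ is therefore at most $rm/T\le d'/2$. Let $E''$ be the kernel of $(D^{-r}-B)\M|_{E'}$. On $E''$ we have $D^{-r}\M=B\M$, and $\E\|B\M|_{E'}\|_{HS}^2=d'\|B\|_{HS}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Every matrix of rank at most $k$ lies in a $d$-dimensional space $E$ of such matrices, obtained by fixing a $k$-dimensional row or column space.

(a) Choose $E$ containing $X$, and a subspace $E'\subset E$ of dimension $d-1$ orthogonal to $X$. Take $E''$ from Lemma \ref{lem:flat}, so that $d'':=\dim E''\ge d/4$. Let $R_i$ be the norm of the functional $W\mapsto(PD^{-r}\M(W))_i$ on $E''$. By the Cauchy--Schwarz inequality,
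\[
\E\sum_iR_i\le Cm\sqrt d\,\lambda^{r-1/2}.
\]
The inputs $y_i=\langle A_i,X\rangle+\xi_i$ are independent of one another and of $\M|_{E'}$. Their density $f$ satisfies $\|f'\|_{L^1}\le1/\varsigma(X)$, because this holds for one of the two summands and is preserved by convolution. Hence $\sum_{j\in\Z}f(t+j\beta)\le1/\beta+1/\varsigma(X)$ for all $t$. Since $\rho_i-y_i$ depends only on earlier inputs, $\mu_i:=\operatorname{dist}(\rho_i,\beta\Z)$ has density at most $4/\omega$, conditionally on $\M|_{E'}$.

Let $G$ be a standard Gaussian vector in $E''$, let $\delta=c'\omega\lambda^{-r-1/2}$, and put $t=\delta/\sqrt d$. \v Sid\'ak's inequality \cite{S} states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus
\[
\P_G\big(|(PD^{-r}\M(tG))_i|<\mu_i\text{ for all }i\big)\ge\exp(-\Psi),\qquad\Psi=\sum_i\psi\Big(\frac{\mu_i}{tR_i}\Big),
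\]
where $\psi(x)=-\log\P(|\mathcal N(0,1)|<x)$. The function $\psi$ is integrable on $(0,\infty)$, so
\[
\E\Psi\le C(t/\omega)\,\E\sum_iR_i\le Cc'd.
\]
For small $c'$ we get $\Psi<d/4$ with probability at least $0.9$. On the other hand, the Chernoff bound for the chi-squared distribution gives $\P_G(\|G\|_F\le\sqrt{d''}/5)\le\exp(-d'')\le\exp(-d/4)$.

So the intersection of the slabs contains some $W\in E''$ with $\|W\|_F\ge\delta/10$, and we may shrink $W$ to obtain equality. By Lemma \ref{lem:perturb} with $w=D^{-r}\M(W)$, the matrices $X$ and $X+W$ produce the same bits.

(b) Assume $\beta=1$. Split $E$ orthogonally as $E_1\oplus E_2$ with $\dim E_1=\lfloor d/2\rfloor$. By Lemma \ref{lem:flat} and Markov's inequality, with probability at least $0.95$ there is $W\in E_1$, determined by $\M|_{E_1}$, such that
\[
\|W\|_F=c\lambda^{-r-1/2}\log\lambda\le1,\qquad\|w\|_2\le\frac{\sqrt m\log\lambda}{50\lambda},\quad\text{where }w=D^{-r}\M(W).
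\]
Condition on such a value of $\M|_{E_1}$. Using $d\le\sqrt\lambda$ and $\lambda^{-1/4}\log^2\lambda\le9$, we find
\[
\|w\|_1\le\tfrac1{50}d\log\lambda,\qquad\lambda^{1/4}\|w\|_2^2\le0.0036,\qquad\|w\|_\infty\le\tfrac12.
\]
By comparing volumes, choose $n\ge\lambda^{d/8}$ points $X_1,\dots,X_n$ in the unit ball of $E_2$ at mutual distances at least $\lambda^{-1/4}$. Let $\rho^{(j)}$ belong to the run for $X_j$. Let $\mathcal F_j$ be the event that $Q(\rho_i^{(j)}+w_i)=Q(\rho_i^{(j)})$ for all $i$. On $\mathcal F_j$, the matrices $X_j$ and $X_j+W$ produce the same bits, as in Lemma \ref{lem:perturb}. The $i$th condition says that $\rho_i^{(j)}$ avoids, modulo $1$, an arc of length $|w_i|$.

The dither is uniform modulo $1$, because $f_1(t)+f_1(t-1)=1$ on $[0,1]$. So $\rho_i^{(j)}$ is uniform modulo $1$ given the past and $A_i$, and
\[
\P(\mathcal F_j)=\alpha:=\prod_i(1-|w_i|)\ge\exp(-2\|w\|_1)\ge\lambda^{-d/25}.
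\]
For $j\ne l$, given the past, $\rho_i^{(j)}-\rho_i^{(l)}$ equals $\langle A_i,X_j-X_l\rangle$ plus a constant. By the periodization bound in (a), its density modulo $1$ is at most $2\lambda^{1/4}$. The pair $(\rho_i^{(j)},\rho_i^{(l)})$ therefore has density at most $2\lambda^{1/4}$ on the torus, and
\[
\P(\mathcal F_j\cap\mathcal F_l)\le\prod_i\big(1-2|w_i|+2\lambda^{1/4}w_i^2\big)\le\alpha^2\exp\big(8\lambda^{1/4}\|w\|_2^2\big)\le1.03\,\alpha^2.
\]
Since $n\alpha\ge\lambda^{d/16}\ge256$, the second moment inequality shows that some $\mathcal F_j$ occurs with conditional probability at least $(1.03+1/256)^{-1}>0.96$. Finally, $0.95\cdot0.96>0.9$.
\end{proof}

\begin{remark}[The factor $\tau(X)$ cannot be omitted]\label{rem:dead}
Use the greedy scheme with $L=\infty$ and no dither, and fix $X_0$ of rank one and unit norm. By Kolmogorov's maximal inequality, $\|D^{-r}\M(X_0)\|_\infty\le4m^{r-1/2}$ with probability at least $15/16$. For $X=tX_0$,
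\[
\rho=t\,D^{-r}\M(X_0)-(D^{-r}-\mathrm{Id})\,q.
\]
The $i$th entry of the second term lies in $(\beta/2)\Z$ and depends only on earlier bits. For $0<t<\beta m^{-r+1/2}/8$, the entries of the first term have modulus less than $\beta/2$ and signs independent of $t$. By induction on $i$, all these matrices produce the same bits. Hence, for fixed dimensions, no decoder has error $o(m^{-r+1/2})$ uniformly near the origin.

If the $A_i$ have $\pm1$ entries and $X_0$ has a single nonzero entry, then $\M(\beta X_0)\in\beta\Z^m$, and the same argument applies to $X=(\beta+t)X_0$. For such measurements the old exponent cannot be improved even on matrices of norm about $\beta$, unless a dither is used.
\end{remark}

\end{document}
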